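\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}

\def\C{\mathbb C}
\def\Sn{\mathfrak S_n}
\def\Smu{\mathfrak S_\mu}
\def\Xh{X(h)}
\def\Yh{Y(h)}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\LLT}{LLT}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[LLT polynomials by averaging]{Unicellular LLT polynomials and\\
averaging on the cohomology of twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda-Sato and Precup-Sommers showed that a unicellular LLT polynomial is the graded Frobenius characteristic of the cohomology of the twin of a regular semisimple Hessenberg variety. We give a short proof of this theorem. It starts from the Betti numbers and the GKM description of the twin, and consists of one dimension count, used twice, and an average over a Young subgroup. The theorem of Brosnan-Chow and the formula of Masuda-Sato for the faces of a permutohedron are recovered as corollaries.
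\end{abstract}

\maketitle

\section{Introduction}

Let $h\colon[n]\to[n]=\{1,\dots,n\}$ be a Hessenberg function, that is, a weakly increasing function with $h(i)\ge i$ for all $i$. Its unit interval graph has vertex set $[n]$ and edge set
\[
E:=\{(i,j)\mid i<j\le h(i)\}.
\]
A \emph{coloring} is any map $\kappa$ from $[n]$ to the positive integers, and $\asc(\kappa)$ is the number of $(i,j)\in E$ with $\kappa(i)<\kappa(j)$. The unicellular LLT polynomial of $h$ is
\begin{equation}\label{eq:LLT}
\LLT_h(z;q):=\sum_\kappa z_{\kappa(1)}\cdots z_{\kappa(n)}\,q^{\asc(\kappa)}.
\end{equation}
Keeping only the colorings with $\kappa(i)\ne\kappa(j)$ for all $(i,j)\in E$ gives the chromatic quasisymmetric function $X_h(z;q)$ of Shareshian-Wachs \cite{SW}.

Two manifolds are also attached to $h$: the regular semisimple Hessenberg variety $\Xh$ \cite{DPS} and its twin $\Yh$ \cite{AB}. The symmetric group $\Sn$ acts on the cohomology of each, which we always take with complex coefficients. Write $\ch$ for the Frobenius characteristic and $\mathbf U$ for the sign representation. Brosnan-Chow \cite{BC} and Guay-Paquet \cite{GP} proved the conjecture of \cite{SW} that
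\begin{equation}\label{eq:X}
X_h(z;q)=\sum_{k\ge0}\ch(H^{2k}(\Xh)\otimes\mathbf U)\,q^k,
\end{equation}
and Masuda-Sato \cite{MS} and Precup-Sommers \cite{PS} independently found that
\begin{equation}\label{eq:Y}
\LLT_h(z;q)=\sum_{k\ge0}\ch(H^{2k}(\Yh))\,q^k.
\end{equation}

Several proofs of \eqref{eq:Y} are known. Masuda-Sato deduce it from \eqref{eq:X} and a plethystic identity of Carlsson-Mellit \cite{CM}, while Precup-Sommers work with perverse sheaves. Kiem-Lee \cite{KL} use blow-ups to show that the right hand side satisfies the modular law. Horiguchi-Masuda-Sato \cite{HMS} simplify that step by blowing up GKM graphs, and theirs is the most elementary proof we know of. To pass from the modular law to \eqref{eq:Y}, one further needs the same law for $\LLT_h$, the multiplicativity of both sides, the case of complete graphs, and the uniqueness theorem of Abreu-Nigro \cite{AN1,AN2}.

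In this paper we prove \eqref{eq:Y} for each $h$ separately, by comparing the coefficients of each monomial. The equivariant cohomology of $\Yh$ consists of polynomial-valued functions on $\Sn$ satisfying certain congruences. Its invariants under a Young subgroup are the functions on a set of colorings satisfying the same congruences. A dimension count shows that such a space has the Hilbert series predicted by \eqref{eq:LLT} exactly when every solution on an initial segment of colorings extends to a solution on all of them. For $\Sn$ the Hilbert series is known, so solutions extend. Extensions can be averaged over the Young subgroup, so solutions extend for colorings too, and this gives their Hilbert series. The only geometric input is Proposition~\ref{prop:AB}, due to Ayzenberg-Buchstaber, which makes no reference to the action of $\Sn$.

The closest earlier argument is that of Guay-Paquet \cite{GP}. He uses flow-up bases to decompose the restriction of $H^*_T(\Xh)$ to a Young subgroup according to colorings, and identifies the character through a Hopf algebra of Dyck paths; the series \eqref{eq:LLT} appears there as the strict chromatic quasisymmetric function. We owe to that paper the idea of sorting permutations by colorings. Determining the representation from its invariants under Young subgroups is the strategy of \cite{BC}, and the dimension count is the usual Morse-type count of GKM theory, see \cite{GZ}. What we add is the transfer of the extension property by averaging, which makes all recursion on $h$ unnecessary.

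Section~\ref{sect:2} recalls the twin and the action on its cohomology. The dimension count is in Section~\ref{sect:3}, and \eqref{eq:Y} is proved in Section~\ref{sect:4}. In Section~\ref{sect:5}, on which the proof does not depend, we derive \eqref{eq:X} and the formula of \cite{MS} for the permutohedron.

\section{Twin and its equivariant cohomology}\label{sect:2}

Fix real numbers $\lambda_1<\dots<\lambda_n$. The twin $\Yh$ is the space of Hermitian matrices $L$ with these eigenvalues such that $L_{ij}=0$ for $j>h(i)$. The torus $T$ of diagonal unitary matrices acts on it by conjugation. The fixed points are the matrices $\diag(\lambda_{w(1)},\dots,\lambda_{w(n)})$, and we identify them with the permutations $w\in\Sn$.

Put $R:=H^*(BT)=\C[t_1,\dots,t_n]$, where $\deg t_i=2$. For an evenly graded vector space $V$ we write $P(V):=\sum_k(\dim V_{2k})q^k$, so that $P(R)=(1-q)^{-n}$.

Let $s_{ij}$ be the transposition of $i$ and $j$. For a coloring $\kappa$, the composite $\kappa s_{ij}$ is obtained by exchanging the colors of $i$ and $j$. Given a finite set $A$ of colorings, let $M(A)$ be the graded $R$-module of maps $f\colon A\to R$ such that
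\begin{equation}\label{eq:congruence}
f(\kappa)\equiv f(\kappa s_{ij})\pmod{t_i-t_j}
\quad\text{whenever $(i,j)\in E$ and $\kappa,\kappa s_{ij}\in A$.}
\end{equation}
Permutations are colorings, so $\asc(w)$ and $M(\Sn)$ are defined.

\begin{prop}[{\cite[Section 4 and Proposition 5.3]{AB}}]\label{prop:AB}
The twin $\Yh$ is a closed smooth manifold with the following properties.
\begin{enumerate}
\item $H^{odd}(\Yh)=0$ and $P(H^*(\Yh))=\sum_{w\in\Sn}q^{\asc(w)}$.
\item Restriction to the fixed points identifies $H^*_T(\Yh)$ with $M(\Sn)$.
\end{enumerate}
\end{prop}

\begin{rema}
The two assertions in (1) come from a single Morse function, $F(L)=\sum_i iL_{ii}$. Its derivative along the Toda flow, which preserves $\Yh$, is $-2\sum_{i<j}(j-i)|L_{ij}|^2$, so its critical points are diagonal. Near $w$, the entries $L_{ij}$ with $(i,j)\in E$ are coordinates, and up to terms of order three
\[
F(L)=F(w)+\sum_{(i,j)\in E}\frac{j-i}{\lambda_{w(i)}-\lambda_{w(j)}}\,|L_{ij}|^2.
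\]
Thus $w$ has the even index $2\asc(w)$. The count in \cite{AB} is made with $-F$, so descents appear there in place of ascents.
\end{rema}

Since the odd cohomology vanishes, $M(\Sn)$ is a free $R$-module and
\[
H^*(\Yh)=M(\Sn)/(t_1,\dots,t_n)M(\Sn).
\]
The \emph{dagger action} \cite{MS} of $\sigma\in\Sn$ on $M(\Sn)$ is given by
\[
(\sigma\dagger f)(w):=f(\sigma^{-1}w).
\]
It is $R$-linear, so it descends to $H^*(\Yh)$. This is the action meant in \eqref{eq:Y}.

By complete reducibility, the quotient map $M(\Sn)\to H^*(\Yh)$ has a graded $\Sn$-equivariant section. As $M(\Sn)$ is free, the section extends to an isomorphism
\begin{equation}\label{eq:tensor}
R\otimes H^*(\Yh)\cong M(\Sn)
\end{equation}
of graded $\Sn$-modules, with $\Sn$ acting trivially on $R$. Hence
\begin{equation}\label{eq:invariants}
P(M(\Sn)^G)=(1-q)^{-n}P(H^*(\Yh)^G)\quad\text{for every subgroup $G\subset\Sn$.}
\end{equation}

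\section{Congruence relations on colorings}\label{sect:3}

Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a sequence of nonnegative integers with sum $n$, and let $C_\mu$ be the set of colorings which take the value $a$ exactly $\mu_a$ times for $a=1,\dots,\ell$. In particular $C_{(1,\dots,1)}=\Sn$.

We call a total order $\prec$ on $C_\mu$ \emph{admissible} if
\[
\kappa s_{ij}\prec\kappa\quad\text{whenever $i<j$ and $\kappa(i)<\kappa(j)$.}
\]
An example is the decreasing lexicographic order of the words $\kappa(1)\cdots\kappa(n)$. An \emph{initial segment} is a subset which contains the predecessors of all its elements.

\begin{lemm}\label{lemm:count}
For any admissible order on $C_\mu$, the following are equivalent.
\begin{enumerate}
\item The restriction $M(C_\mu)\to M(A)$ is surjective for every initial segment $A$.
\item $P(M(C_\mu))=(1-q)^{-n}\sum_{\kappa\in C_\mu}q^{\asc(\kappa)}$.
\end{enumerate}
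\end{lemm}

\begin{proof}
List $C_\mu$ as $\kappa_1\prec\dots\prec\kappa_m$ and put $A_k:=\{\kappa_1,\dots,\kappa_k\}$, so that $M(A_0)=0$. Condition (1) holds if and only if all the restrictions
\[
r_k\colon M(A_k)\to M(A_{k-1})\qquad(1\le k\le m)
\]
are surjective.

Let $(i,j)\in E$. The coloring $\kappa_ks_{ij}$ precedes, equals, or follows $\kappa_k$ according as $\kappa_k(i)$ is less than, equal to, or greater than $\kappa_k(j)$; in the last case, apply admissibility to $\kappa_ks_{ij}$. So $\Ker r_k$ consists of the maps which vanish on $A_{k-1}$ and whose value at $\kappa_k$ is divisible by $t_i-t_j$ for every $(i,j)\in E$ with $\kappa_k(i)<\kappa_k(j)$. These $\asc(\kappa_k)$ linear forms are pairwise coprime, so $\Ker r_k$ is isomorphic to the ideal of $R$ generated by their product. Therefore
\[
P(M(A_k))-P(M(A_{k-1}))=(1-q)^{-n}q^{\asc(\kappa_k)}-P(\Coker r_k).
\]
Summing over $k$, we see that (2) holds if and only if $\sum_kP(\Coker r_k)=0$, that is, if and only if every $r_k$ is surjective.
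\end{proof}

\section{Young subgroups and unicellular LLT polynomials}\label{sect:4}

Let $c$ be the weakly increasing coloring in $C_\mu$. Its stabilizer
\[
\Smu:=\{\sigma\in\Sn\mid c\sigma=c\}=\mathfrak S_{\mu_1}\times\dots\times\mathfrak S_{\mu_\ell}
\]
is the Young subgroup of type $\mu$.

\begin{prop}\label{prop:Young}
$P(H^*(\Yh)^{\Smu})=\sum_{\kappa\in C_\mu}q^{\asc(\kappa)}$.
\end{prop}

\begin{proof}
Define $\pi\colon\Sn\to C_\mu$ by $\pi(w):=cw$. This map is surjective, its fibers are the cosets $\Smu w$, and $\pi(ws_{ij})=\pi(w)s_{ij}$. Hence, for any $A\subset C_\mu$, the dagger-invariant maps on $\pi^{-1}(A)$ are the maps $f\circ\pi$ with $f\colon A\to R$, and $f\circ\pi$ satisfies \eqref{eq:congruence} if and only if $f$ does. We thus have identifications
\begin{equation}\label{eq:descent}
M(A)=M(\pi^{-1}(A))^{\Smu},
\end{equation}
compatible with restriction.

Give $C_\mu$ the decreasing lexicographic order. Order $\Sn$ by first comparing images under $\pi$, and breaking ties by the decreasing lexicographic order of permutations. This order on $\Sn$ is admissible. Indeed, if $i<j$ and $w(i)<w(j)$, then $c(w(i))\le c(w(j))$. If this inequality is strict, then $\pi(ws_{ij})\prec\pi(w)$. Otherwise $\pi(ws_{ij})=\pi(w)$, and the tie-break puts $ws_{ij}$ before $w$.

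Let $A$ be an initial segment of $C_\mu$. Then $\pi^{-1}(A)$ is an initial segment of $\Sn$. By Proposition~\ref{prop:AB}~(1) and \eqref{eq:tensor}, condition (2) of Lemma~\ref{lemm:count} holds for $\Sn$, so
\[
M(\Sn)\to M(\pi^{-1}(A))
\]
is surjective. This map is $\Smu$-equivariant, so averaging a preimage over $\Smu$ shows that it is surjective on invariants. By \eqref{eq:descent}, this says that $M(C_\mu)\to M(A)$ is surjective. Applying Lemma~\ref{lemm:count} to $C_\mu$, we get
\[
P(M(\Sn)^{\Smu})=P(M(C_\mu))=(1-q)^{-n}\sum_{\kappa\in C_\mu}q^{\asc(\kappa)},
\]
and the proposition follows from \eqref{eq:invariants}.
\end{proof}

\begin{theo}[\cite{MS,PS}]\label{theo:main}
For every Hessenberg function $h$,
\[
\LLT_h(z;q)=\sum_{k\ge0}\ch(H^{2k}(\Yh))\,q^k.
\]
\end{theo}

\begin{proof}
For a finite dimensional $\Sn$-module $V$, the coefficient of $z^\mu=z_1^{\mu_1}\cdots z_\ell^{\mu_\ell}$ in $\ch(V)$ is the inner product of $\ch(V)$ with $\ch(\Ind_{\Smu}^{\Sn}\mathbf 1)$, see \cite[I.4 and I.7]{Mac}. By Frobenius reciprocity it equals $\dim V^{\Smu}$. So the coefficient of $z^\mu$ on the right hand side is $P(H^*(\Yh)^{\Smu})$, while on the left hand side it is $\sum_{\kappa\in C_\mu}q^{\asc(\kappa)}$. The two agree for every $\mu$ by Proposition~\ref{prop:Young}.
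\end{proof}

\begin{rema}
The sequence $\mu$ was not assumed to be decreasing. So the symmetry of $\LLT_h(z;q)$ in $z$ is a consequence of the proof and need not be known beforehand.
\end{rema}

\section{Hessenberg variety and permutohedron}\label{sect:5}

\subsection{Chromatic quasisymmetric functions}
The variety $\Xh$ consists of the complete flags $V_1\subset\dots\subset V_n=\C^n$ with $\diag(\lambda_1,\dots,\lambda_n)V_i\subset V_{h(i)}$ for all $i$. Its odd cohomology vanishes \cite{DPS}. Let $\Sn$ act on $R$ by $\sigma(t_i)=t_{\sigma(i)}$. According to \cite{Ty}, $H^*_T(\Xh)$ is the ring of maps $f\colon\Sn\to R$ with
\[
f(w)\equiv f(ws_{ij})\pmod{t_{w(i)}-t_{w(j)}}\quad\text{for $w\in\Sn$ and $(i,j)\in E$.}
\]
The dot action $(\sigma\cdot f)(w):=\sigma(f(\sigma^{-1}w))$ on this ring induces the action in \eqref{eq:X}.

Following \cite{AB,MS}, put $\xi(f)(w):=w(f(w))$. Since $s_{ij}$ acts trivially on $R/(t_i-t_j)$, we have
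\[
\xi(f)(w)-\xi(f)(ws_{ij})\equiv w\bigl(f(w)-f(ws_{ij})\bigr)\pmod{t_{w(i)}-t_{w(j)}}.
\]
Hence $\xi$ is a ring isomorphism from $M(\Sn)$ to $H^*_T(\Xh)$. It satisfies $\xi(\sigma\dagger f)=\sigma\cdot\xi(f)$ and sends $t_i$ to the class $x_i\colon w\mapsto t_{w(i)}$. So
\[
H^*(\Yh)\cong H^*_T(\Xh)/(x_1,\dots,x_n)
\]
as graded rings and $\Sn$-modules, and Theorem~\ref{theo:main} also gives the character of this quotient. We can now run the argument of \cite{MS} backwards.

\begin{coro}[\cite{BC,GP}]
The identity \eqref{eq:X} holds for every $h$.
\end{coro}

\begin{proof}
The argument for \eqref{eq:tensor} gives $H^*_T(\Xh)\cong R\otimes H^*(\Xh)$, where now $\Sn$ permutes the $t_i$. Let $\sigma$ have cycle lengths $\rho_1,\dots,\rho_r$, and write $\tr_q$ for its graded trace. Its graded trace on this copy of $R$ is $\prod_a(1-q^{\rho_a})^{-1}$, and its sign is $(-1)^{n-r}$. Comparing with \eqref{eq:tensor} by means of $\xi$, we obtain
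\[
\tr_q(H^*(\Xh)\otimes\mathbf U)=(q-1)^{-n}\prod_{a=1}^r(q^{\rho_a}-1)\cdot\tr_q(H^*(\Yh)).
\]
By Theorem~\ref{theo:main}, the right hand side of \eqref{eq:X} is therefore $(q-1)^{-n}\LLT_h[(q-1)Z;q]$, where the bracket means that each power sum $p_k$ is replaced by $(q^k-1)p_k$. This expression equals $X_h(z;q)$ by the combinatorial identity of Carlsson-Mellit \cite[Section 3]{CM}.
\end{proof}

\subsection{Face modules}
Let $F_k$ be the permutation module of $\Sn$ on the $k$-dimensional faces of the permutohedron of dimension $n-1$. A subset $I\subset[n-1]$ cuts $[n]$ into intervals, with a cut after each element of $I$. Let $\mu(I)$ be the sequence of their lengths.

\begin{coro}[{\cite[Theorem 6.1]{MS}}]
If $h=(2,3,\dots,n,n)$, then in the representation ring of $\Sn$ with $q$ adjoined,
\[
\sum_k\bigl(H^{2k}(\Yh)\otimes\mathbf U\bigr)q^k
=\sum_{I\subset[n-1]}\bigl(\Ind_{\mathfrak S_{\mu(I)}}^{\Sn}\mathbf 1\bigr)(q-1)^{n-1-|I|}
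=\sum_kF_k\,(q-1)^k.
\]
\end{coro}

\begin{proof}
Here $E=\{(i,i+1)\mid i\in[n-1]\}$. By the binomial theorem, $q^{\asc(\kappa)}$ is the sum of $(q-1)^{n-1-|I|}$ over those $I$ for which $\kappa$ is strictly increasing on each interval cut out by $I$. For fixed $I$, the generating function of such colorings is the elementary symmetric function $e_{\mu(I)}=\ch(\Ind_{\mathfrak S_{\mu(I)}}^{\Sn}\mathbf U)$. The first equality now follows from Theorem~\ref{theo:main} on tensoring with $\mathbf U$.

The faces of dimension $k$ correspond equivariantly to the ordered set partitions of $[n]$ into $n-k$ blocks. Those with block sizes $\mu(I)$ form one orbit, with stabilizer $\mathfrak S_{\mu(I)}$. This gives the second equality.
\end{proof}

\end{document}
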